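# Compact solutions of the heterotic Spin(7) system with holonomy Spin(7)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the heterotic Spin(7) system at large volume on a compact 8-manifold of holonomy Spin(7), starting from any unobstructed instanton whose anomaly vanishes in cohomology. For a torus as gauge group this cohomological condition is necessary and sufficient. We show that the tangent bundle of Joyce's first Spin(7) manifold is a sum of complex line bundles. This yields compact simply connected solutions of the Killing spinor equations, the anomaly cancellation condition and the equations of motion, with non-zero flux, non-constant dilaton and a torsion connection of holonomy exactly Spin(7).

**Running title:** The heterotic Spin(7) system

**Subj. Class.:** Special Riemannian manifolds, Spin geometry, String theory

**MS classification:** 53C25; 53C29; 53C07; 81T30

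## 1. Introduction

Ivanov [I1] proved that a Spin(7) structure $\Phi$ on an 8-manifold is preserved by exactly one metric connection $\nabla$ with skew-symmetric torsion $T$. He also expressed the Killing spinor equations of string theory [S] through the Lee form $\theta$ of $\Phi$. With dilaton $\phi$ (equal to $-\Psi$ in [I1]) and flux $H$, they read
$$7\theta=12\,d\phi,\qquad H=T. \tag{1.1}$$

On a compact manifold, (1.1) and $dH=0$ force $H=0$. The heterotic string avoids this by coupling the flux to a connection $A$ on a principal bundle $P$ with compact structure group $K$. Its curvature $F$ must satisfy
$$F\in\Omega^2_{21}(\operatorname{ad}P),\qquad dH=\alpha'\langle F\wedge F\rangle . \tag{1.2}$$
Here $\langle\,,\rangle$ is an invariant symmetric bilinear form on the Lie algebra of $K$, of any signature. The first condition says that $A$ is an *instanton*. We call (1.1)–(1.2) the *heterotic Spin(7) system*.

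In string theory one factor of $P$ is the frame bundle, and the anomaly cancellation condition is
$$dH=\frac{\alpha'}{4}\big(\operatorname{tr}R\wedge R-\operatorname{tr}F\wedge F\big),\qquad \alpha'>0. \tag{1.3}$$
Now $R$ is the curvature of a metric connection on $TM$, $F$ is that of the gauge field, and $\operatorname{tr}$ denotes the positive definite trace form. If both connections are instantons, then (1.1) and (1.3) imply the equations of motion [I2] (see also [GMW]).

In dimension six, compact solutions were obtained by perturbing Calabi–Yau threefolds [LY, AG, CPY] and on torus bundles [FY]. In dimension seven there are torus bundles [CGT] and a recent large volume existence theorem for acyclic instantons [LV]. In dimension eight there are nilmanifolds with constant dilaton [FIUV], solutions built from lower dimensions, and an order by order analysis of the $\alpha'$-expansion [BRW]. To our knowledge, no compact simply connected solution with $H\neq0$ and $\operatorname{Hol}(\nabla)=\mathrm{Spin}(7)$ was known.

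Call an instanton $A_0$ *unobstructed* if $\pi_7d_{A_0}:\Omega^1(\operatorname{ad}P)\to\Omega^2_7(\operatorname{ad}P)$ is onto. Our general existence result is the following.

**Theorem 1.1.** *Let $(M,\Phi_0)$ be a compact connected 8-manifold with Riemannian holonomy Spin(7).*

*i) Let $A_0$ be an unobstructed instanton on $P$ whose curvature $F_0$ has $\langle F_0\wedge F_0\rangle$ exact. For all small $|\alpha'|$ the system (1.1)–(1.2) has a smooth solution with $\operatorname{Hol}(\nabla)=\mathrm{Spin}(7)$, and these solutions tend to $(\Phi_0,0,A_0)$ in $C^2$ as $\alpha'\to0$. If $\langle F_0\wedge F_0\rangle\wedge\Phi_0\not\equiv0$ and $\alpha'\ne0$, then $dH\neq0$ and the dilaton is not constant.*

*ii) If $K$ is a torus and $\alpha'\neq0$ is arbitrary, the system has a solution on $P$ if and only if the class $[\langle F\wedge F\rangle]\in H^4(M,\mathbb R)$ vanishes.*

The physical equation (1.3) also requires an instanton on $TM$. Theorem 1.1 does not apply to the Levi-Civita connection, because the parallel section $\mathrm{Id}$ of $\Lambda^2_7\otimes\Lambda^2_7\subset\Lambda^2_7\otimes\mathfrak{so}(TM)$ lies in the cokernel. We use abelian instantons on $TM$ instead. This gives our main result.

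**Theorem 1.2.** *Let $M$ be Joyce's compact simply connected 8-manifold with $(b_2,b_3,b_4)=(12,16,150)$. For every $\alpha'>0$ there are a Spin(7) structure and a dilaton on $M$, a metric instanton on $TM$, and an instanton on a gauge bundle isomorphic to $TM$, such that:*

*i) (1.1) and (1.3) hold, and hence so do the heterotic equations of motion;*

*ii) $dH\ne0$ and the dilaton is not constant;*

*iii) $\operatorname{Hol}(\nabla)=\mathrm{Spin}(7)$.*

The gauge bundle has structure group Spin(8) and embeds in an $E_8\times E_8$ bundle. Since it is isomorphic to $TM$, the anomaly cancels in integral cohomology. All our solutions have volume large compared with $\alpha'^4$, and we do not impose quantization of the periods of $H$.

Theorem 1.1 is the eight-dimensional counterpart of [AG, CPY, LV]. The difficulty is that the system is overdetermined. Following Joyce [J1], we vary $\Phi$ in anti-self-dual directions, and this freedom is used up in solving the equation for $dH$. The eight equations $7\theta=12d\phi$ remain, with one unknown function. We solve one of them. The other seven then follow from an identity which we obtain by varying the scalar curvature formula of [I1]; related formulas for $dT$ appear in [IP].

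Abelian gauge fields on resolved orbifolds are familiar in physics [GTW]. For Theorem 1.2 we have to split the tangent bundle itself, which is a question of integral cohomology. It is settled in Section 6.

## 2. General properties of Spin(7) manifolds

We follow the conventions of [I1]. We write $(\,,)$ for the inner product in which the monomials of an orthonormal coframe are orthonormal. A Spin(7) structure gives splittings
$$\Lambda^2=\Lambda^2_7\oplus\Lambda^2_{21},\qquad \Lambda^4_+=\Lambda^4_1\oplus\Lambda^4_7\oplus\Lambda^4_{27},\qquad\Lambda^4_-=\Lambda^4_{35}.$$
We denote by $\pi_7$ the projection to $\Lambda^2_7$ or $\Lambda^4_7$. The infinitesimal action $s\mapsto s\diamond\Phi$ of $\operatorname{End}(TM)$ has kernel $\Lambda^2_{21}$. It maps $\Lambda^2_7$ isomorphically to $\Lambda^4_7$, and the traceless symmetric endomorphisms isomorphically to $\Lambda^4_-$. In particular, $\Lambda^4_7$ is the tangent space to the Spin(7) structures with a given metric.

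For a 2-form $\beta$ we have
$$\beta\wedge\beta\wedge\Phi=\big(3|\pi_7\beta|^2-|\pi_{21}\beta|^2\big)\mathrm{vol}. \tag{2.1}$$
If $M$ is compact and $d\Phi=0$, integration gives
$$\|d\sigma\|_{L^2}=2\|\pi_7d\sigma\|_{L^2}\qquad\text{for every 1-form }\sigma. \tag{2.2}$$

For a 1-form $\lambda$ we have $*(\lambda\wedge\Phi)=i_\lambda\Phi$ and $|\lambda\wedge\Phi|^2=7|\lambda|^2$. The Lee form is determined by
$$7(\theta,\lambda)=(d\Phi,\lambda\wedge\Phi). \tag{2.3}$$
It changes to $\theta+4df$ when $\Phi$ is replaced by $e^{4f}\Phi$.

By [I1, Theorem 1.1],
$$T=*d\Phi-\tfrac76*(\theta\wedge\Phi),\qquad \mathrm{Scal}^g=\tfrac72d^*\theta+\tfrac{49}{18}|\theta|^2-\tfrac12|T|^2. \tag{2.4}$$
(The tensor norm $\|T\|^2$ in that formula equals $6|T|^2$.) Since $|T|^2=|d\Phi|^2-\frac{245}{36}|\theta|^2$, we get
$$\mathrm{Scal}^g=\tfrac72d^*\theta+\tfrac{49}{8}|\theta|^2-\tfrac12|d\Phi|^2. \tag{2.5}$$

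**Lemma 2.1.** *The curvature of an instanton satisfies $\pi_7\langle F\wedge F\rangle=0$.*

**Proof.** After diagonalizing $\langle\,,\rangle$ it suffices to treat $\beta\wedge\beta$ with $\beta\in\Lambda^2_{21}$. By (2.1), $(\beta\wedge\beta,\Phi')\ge-|\beta|^2$ for every Spin(7) form $\Phi'$ with the same metric and orientation, with equality at $\Phi$. So the derivative along $\Lambda^4_7$ vanishes. **Q.E.D.**

A compact manifold with holonomy Spin(7) is simply connected, has $\hat A=1$, and has only one parallel spinor up to scale [J2, §10.6].

**Lemma 2.2.** *On such a manifold every principal torus bundle carries an instanton, and this instanton is unobstructed.*

**Proof.** Up to constant factors on the two summands, $(d^*,\pi_7d):\Omega^1\to\Omega^0\oplus\Omega^2_7$ is the Dirac operator from negative to positive spinors. By the Lichnerowicz formula its cokernel consists of parallel spinors, so it is the space of constants in $\Omega^0$. Thus $\pi_7d$ is onto. In particular $\pi_7(F+da)=0$ is solvable for any curvature form $F$. **Q.E.D.**

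## 3. A conformal reduction of the Killing spinor equations

Let $\Phi$ be a Spin(7) structure and $w$ a positive function. Using the metric and Lee form of $\Phi$, put
$$\mu=w\theta+\tfrac27dw,\qquad H=w*d\Phi. \tag{3.1}$$

**Proposition 3.1.** *The structure $w^2\Phi$ and the dilaton $\phi=\log w$ satisfy the first equation of (1.1) if and only if $\mu=0$. In that case the torsion of $w^2\Phi$ is the form $H$ in (3.1).*

**Proof.** The Lee form of $\Phi'=w^2\Phi$ is $\theta+2d\phi$. It equals $\frac{12}7d\phi$ exactly when $\mu=0$. In that case (2.4) gives the torsion as
$$*'(d\Phi'-2d\phi\wedge\Phi')=w^2*'d\Phi.$$
The metric of $\Phi'$ is $wg$, so $*'=w^{-1}*$ on 5-forms. **Q.E.D.**

The instanton condition is conformally invariant. Hence the heterotic system is equivalent to
$$d(w*d\Phi)=\alpha'\langle F\wedge F\rangle,\qquad \mu=0,\qquad \pi_7F=0. \tag{3.2}$$
Multiplying the metric of a solution of (1.1)–(1.2) by a constant $r^2$ multiplies $H$ by $r^2$. It therefore gives a solution with $\alpha'$ replaced by $r^2\alpha'$.

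## 4. A formula for the $\Lambda^4_7$-component of $dH$

**Theorem 4.1.** *For any Spin(7) structure $\Phi$ and any positive function $w$, the forms (3.1) satisfy*
$$\pi_7\,dH=\tfrac74\,\pi_7\big(d\,i_\mu\Phi-i_\mu d\Phi\big). \tag{4.1}$$

**Proof.** Let $\chi\in\Omega^4_7$ have compact support. Choose Spin(7) structures $\Phi_t$ with the same metric as $\Phi$, equal to $\Phi$ off this support, and with velocity $\chi$ at $t=0$. The scalar curvature does not depend on $t$. Differentiate (2.5), multiply by $w$ and integrate:
$$0=\int\tfrac72(dw,\dot\theta)+\tfrac{49}4w(\theta,\dot\theta)-w(d\Phi,d\chi)=\tfrac{49}4\int(\mu,\dot\theta)-\int d\chi\wedge H.$$
Since $\chi$ is self-dual, $\int d\chi\wedge H=-\int(\chi,dH)$. Differentiating (2.3) gives
$$7\int(\mu,\dot\theta)=\int(d\chi,\mu\wedge\Phi)+(d\Phi,\mu\wedge\chi)=\int\big(\chi,\,-d\,i_\mu\Phi+i_\mu d\Phi\big).$$
As $\chi$ is arbitrary, (4.1) follows. **Q.E.D.**

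In particular $\pi_7dH=0$ for every solution of (1.1). So if the gauge field is an instanton, (1.3) forces $\pi_7\operatorname{tr}R\wedge R=0$. This is automatic when $R$ is an instanton too, and is an additional constraint otherwise.

Near a metric of holonomy Spin(7) there is a converse.

**Corollary 4.2.** *Let $(M,\Phi_0)$ be as in Theorem 1.1, and let $\Phi$ be sufficiently $C^1$-close to $\Phi_0$. If $\pi_7dH=0$ and $d^*\mu=0$, then $\mu=0$.*

**Proof.** Consider the operator
$$\mathcal P_\Phi\lambda=\big(d^*\lambda,\ \pi_7(d\,i_\lambda\Phi-i_\lambda d\Phi)\big)$$
from $W^{1,2}(\Lambda^1)$ to $L^2(\Lambda^0\oplus\Lambda^4)$. By (4.1), $\mathcal P_\Phi\mu=0$.

For $\Phi_0$ the form $d\,i_\lambda\Phi_0$ is the Lie derivative of a parallel form. Its $\Lambda^4_7$-part is therefore a fixed non-zero multiple of $(\pi_7d\lambda)\diamond\Phi_0$. By (2.2) and $b_1=0$,
$$\|\lambda\|_{W^{1,2}}\le C\big(\|d\lambda\|_{L^2}+\|d^*\lambda\|_{L^2}\big)\le C'\|\mathcal P_{\Phi_0}\lambda\|_{L^2}.$$
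The coefficients of $\mathcal P_\Phi$ depend continuously on the 1-jet of $\Phi$. So this estimate persists, with a larger constant, for $\Phi$ near $\Phi_0$. **Q.E.D.**

## 5. Proof of Theorem 1.1

For $\eta\in\Lambda^4_-(\Phi_0)$ let $s$ be the traceless symmetric endomorphism with $s\diamond\Phi_0=\eta$. Put $\Phi(\eta)=(e^{s})^*\Phi_0$. This is a Spin(7) structure with the same volume form as $\Phi_0$, and $\Phi(\eta)=\Phi_0+\eta+O(|\eta|^2)$.

Fix $0<\kappa<1$. We look for a solution of (3.2) of the form
$$\Phi=\Phi(\eta),\qquad w=1+v,\qquad A=A_0+a,$$
with $\eta,v,a$ of class $C^{2,\kappa}$. We impose the following linear conditions, with respect to $\Phi_0$:

- $\eta$ is orthogonal to the harmonic forms;
- $v$ has mean zero;
- $d_{A_0}^*a=0$, and $a$ is orthogonal to the finite-dimensional kernel of $(d^*_{A_0},\pi_7d_{A_0})$.

Let $(\,\cdot\,)_-$ and $\pi_7^0$ denote the projections defined by $\Phi_0$. Define
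$$E_1=\big(d(w*d\Phi)-\alpha'\langle F_A\wedge F_A\rangle\big)_-,\qquad E_2=d^*\mu,\qquad E_3=\pi^0_7\pi_7F_A,$$
where the remaining operators refer to $\Phi$.

The 4-form inside $E_1$ is exact, by the hypothesis and Chern–Weil theory. Hence $E_1$ lies in the space of $C^{0,\kappa}$ anti-self-dual forms orthogonal to the harmonic ones. The function $E_2$ is $C^{0,\kappa}$ and has mean zero, and $E_3\in C^{1,\kappa}(\Lambda^2_7\otimes\operatorname{ad}P)$. Thus $E=(E_1,E_2,E_3)$ is a smooth map between Banach spaces, defined near the origin. It vanishes at $(\eta,v,a,\alpha')=0$.

For anti-self-dual $\eta$ we have $d^*\eta=*d\eta$ and $d^*d\eta=-*dd^*\eta$. Hence $(d*d\eta)_-=\frac12\Delta\eta$. The derivative of $E$ in $(\eta,v,a)$ at the origin is therefore
$$(\eta,v,a)\longmapsto\Big(\tfrac12\Delta\eta,\ \ \tfrac27\Delta v+L_1\eta,\ \ \pi_7d_{A_0}a+L_2\eta\Big),$$
where $L_1$ has order two and $L_2$ has order zero.

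This map is triangular. The first two diagonal entries are isomorphisms by Hodge theory. The third is an isomorphism because $A_0$ is unobstructed and the complex $(d_{A_0},\pi_7d_{A_0})$ is elliptic. The implicit function theorem gives a solution of $E=0$ for small $|\alpha'|$, with $C^{2,\kappa}$ norm $O(|\alpha'|)$.

The equations $E_1=E_2=0$ form a quasilinear second order elliptic system for $(\eta,v)$. The equations $E_3=0$ and $d^*_{A_0}a=0$ form a first order elliptic system for $a$. Alternating Schauder regularity for the two systems shows that the solution is smooth.

We now verify (3.2).

1. For small $\eta$, the projection $\pi_7^0$ is injective on $\Lambda^2_7(\Phi)$. So $A$ is an instanton for $\Phi$.
2. An exact 4-form $\omega$ has $\int\omega\wedge\omega=0$, so it vanishes if $\omega_-=0$. Hence $dH=\alpha'\langle F_A\wedge F_A\rangle$.
3. By Lemma 2.1, $\pi_7dH=0$. Since also $d^*\mu=0$, Corollary 4.2 gives $\mu=0$.

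By Proposition 3.1 we have solved (1.1)–(1.2).

As $\alpha'\to0$, the connection $\nabla$ of $w^2\Phi$ and its curvature converge uniformly to those of the Levi-Civita connection of $\Phi_0$. By the Ambrose–Singer theorem, the holonomy algebra of the latter is spanned by 21 curvature endomorphisms transported to a base point along fixed paths. Their linear independence persists for small $\alpha'$. Since $\operatorname{Hol}(\nabla)\subset\mathrm{Spin}(7)$, equality holds.

Suppose $\langle F_0\wedge F_0\rangle\wedge\Phi_0\not\equiv0$. Then $dH=\alpha'\langle F_A\wedge F_A\rangle\ne0$ for small $\alpha'\neq0$. If $w$ is constant, then $\theta=0$ and so $H\wedge\Phi=0$. Differentiating,
$$\alpha'\langle F_A\wedge F_A\rangle\wedge\Phi=H\wedge d\Phi=O(\alpha'^2).$$
This is impossible for small $\alpha'\ne0$, which proves i).

In ii) the condition is necessary by (1.2). It is sufficient by Lemma 2.2, part i) and rescaling. **Q.E.D.**

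## 6. The tangent bundle of Joyce's manifold

We recall the example from [J1] and [J2, §14.2]. The group $\Gamma\cong\mathbb Z_2^4$ acts on $T^8=\mathbb R^8/\mathbb Z^8$ with generators
$$\begin{aligned}
\alpha(x)&=(-x_1,-x_2,-x_3,-x_4,x_5,x_6,x_7,x_8),\\
\beta(x)&=(x_1,x_2,x_3,x_4,-x_5,-x_6,-x_7,-x_8),\\
\gamma(x)&=(\tfrac12-x_1,\tfrac12-x_2,x_3,x_4,\tfrac12-x_5,\tfrac12-x_6,x_7,x_8),\\
\delta(x)&=(-x_1,x_2,\tfrac12-x_3,x_4,\tfrac12-x_5,x_6,\tfrac12-x_7,x_8).
\end{aligned}$$
The manifold $M$ is the resolution of $T^8/\Gamma$ by copies of the Eguchi–Hanson space $Y\cong T^*S^2$. It has $\hat A=1$ and Euler characteristic $144$. From $5760\hat A=7p_1^2-4p_2$ and the Spin(7) relation $p_1^2-4p_2+8e=0$ we obtain
$$p_1^2=1152,\qquad p_2=576,\qquad e=144. \tag{6.1}$$

Resolving $T^8/\langle\alpha,\beta\rangle$ first gives a product $X\times X'$ of Kummer surfaces, on which $G=\langle\gamma,\delta\rangle$ acts. In each factor, $G$ permutes the sixteen exceptional spheres freely. The element $\gamma\delta$ acts freely on the product.

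The fixed sets of $\gamma$ and of $\delta$ give two disjoint singular 4-tori each in $(X\times X')/G$. Their resolutions have neighbourhoods $N_1,N_2$ (for $\gamma$) and $N'_1,N'_2$ (for $\delta$), each of the form $Y\times T^4$. Let $M_0$ be the complement in $M$ of the four exceptional sets $S^2\times T^4$. It is the quotient by $G$ of the part of $X\times X'$ where $G$ acts freely.

We use the following integral classes.

- $\xi_1,\dots,\xi_4\in H^2(M)$ are dual to the four divisors $S^2\times X'$, and $\xi'_1,\dots,\xi'_4$ are dual to the four divisors $X\times S^2$.
- $\zeta_j,\zeta'_j\in H^2(M)$ are dual to $S^2\times T^4$ in $N_j$ and $N'_j$ respectively.
- $f,f'\in H^4(M)$ are dual to the generic fibres $\{p\}\times X'$ and $X\times\{p'\}$. Thus $\xi_i^2=-2f$ and $\xi_i'^2=-2f'$.
- $u,v\in H^2(BG)$ are the Chern classes of the characters with kernels $\langle\delta\rangle$ and $\langle\gamma\rangle$ respectively. We also use $u,v$ for their pull-backs to $M_0$.

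The flat line bundle with class $u$ extends over $N_1$ and $N_2$ as the pull-back of the line bundle on $Y$ of degree $-1$ on $S^2$. It extends trivially over $N'_1$ and $N'_2$. This gives an integral class $\bar\zeta$ with $\bar\zeta|_{M_0}=u$. Its double vanishes on $M_0$, and comparing degrees on the spheres gives $2\bar\zeta=\zeta_1+\zeta_2$. Likewise there is a class $\bar\zeta'$ with $\bar\zeta'|_{M_0}=v$ and $2\bar\zeta'=\zeta'_1+\zeta'_2$.

Write $L_\ell$ for the complex line bundle with first Chern class $\ell$.

**Theorem 6.1.** *Let $j\in\{1,2\}$ and*
$$\ell=\xi_1+\xi_2+\xi_3+\zeta'_1\pm\zeta_j,\qquad m=\xi'_1+\xi'_2+\xi'_3+\bar\zeta+\bar\zeta'.$$
*Then $V_\ell=L_\ell\oplus L_\ell^{-1}\oplus L_m\oplus L_m^{-1}$ is isomorphic to $TM$ as an oriented real vector bundle.*

**Proof.** Let $q=\frac12p_1$ be the integral class of degree four of a spin bundle. It is additive and independent of the spin structure (see [CCV]). We have $q(V_\ell)=\ell^2+m^2$. The main task is to prove that
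$$\tau=q(TM)-\ell^2-m^2\in H^4(M,\mathbb Z)$$
vanishes, torsion included. We write $c_i=\cos2\pi x_i$ and $s_i=\sin2\pi x_i$.

*Step 1. Every class in $H^4(BG,\mathbb Z)$ vanishes on $M_0$.*

This group is generated by $u^2,v^2,uv$, which are Euler classes of four-dimensional real representations of $G$. The maps
$$(c_1,c_2,c_6,c_5s_1s_2),\qquad(c_3,c_7,s_1s_3,c_1c_5),\qquad(c_1,c_2,c_3,s_1s_2)$$
are invariant under $\alpha$ and $\beta$. They are $G$-equivariant with values in these three representations, in the same order. The first vanishes only on the fixed set of $\gamma$, the second only on the fixed set of $\delta$, and the third nowhere. So the three flat bundles have nowhere vanishing sections over $M_0$.

*Step 2. The class $\tau$ vanishes on $M_0$.*

Over $M_0$ we have $TM=E\oplus E'$, with $E$ and $E'$ induced by $TX$ and $TX'$. The group $G$ acts on the hyperkähler triples of both factors by the sum of its three non-trivial characters. So $\Lambda^2_+E$ and $\Lambda^2_+E'$ are both isomorphic to the corresponding flat bundle $\Lambda$.

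For any oriented bundle $E$ of rank four,
$$q(E\oplus\Lambda^2_+E)=p_1(\Lambda^2_+E)-e(E).$$
Indeed, twice this identity is $p_1(\Lambda^2_+E)=p_1(E)+2e(E)$, and $H^4(BSO(4),\mathbb Z)$ is torsion-free. By Step 1, the classes $p_1(\Lambda)$ and $q(\Lambda\oplus\Lambda)$ vanish on $M_0$. Hence
$$q(TM)|_{M_0}=-e(E)-e(E').$$

To compute the Euler classes, consider the $\Gamma$-invariant vector fields
$$Z=(s_1^2s_2+c_1^2s_3)\,\partial_4,\qquad Z'=c_5s_6\,\partial_5+c_6s_5\,\partial_6+c_7s_5\,\partial_7+(s_5+s_6+s_7)\,\partial_8.$$

The points of $X$ with non-trivial stabilizer in $G$ are given by $c_1=c_2=0$ or $s_1=c_3=0$. At these points $Z=\pm\partial_4$.

The points of $X'$ with non-trivial stabilizer are those where at least two of $c_5,c_6,c_7$ vanish. If exactly two vanish, one of the first three coefficients of $Z'$ is non-zero. If all three vanish, the last coefficient is odd.

Both sets avoid the exceptional spheres. Modifying $Z$ and $Z'$ away from them, we obtain $G$-invariant vector fields on $X$ and $X'$ whose zeros are non-degenerate and lie on free orbits. The signed number of these orbits is $24/4=6$. The free parts of $X$ and $X'$ are connected, so $e(E)=6f$ and $e(E')=6f'$.

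On $M_0$ we also have $\ell^2=-6f$. Since $2u=2v=0$, Step 1 gives $m^2=-6f'+(u+v)^2=-6f'$. Thus $\tau|_{M_0}=0$.

*Step 3. The class $\tau$ vanishes.*

By Step 2 and duality, $\tau$ is represented by a 4-cycle in the four exceptional sets. For each of them,
$$H_4(S^2\times T^4)=\mathbb Z[T^4]\oplus\big([S^2]\times H_2(T^4)\big).$$
Take the dual cohomology class and restrict it to $Y\times T^4$. This kills the first summand and is injective on the second, because $S^2\cdot S^2=-2$ in $Y$.

The restriction of $\tau$ to $Y\times T^4$ is zero, since there $TM$, $\ell$ and $m$ are pulled back from $Y\simeq S^2$. So $\tau$ is dual to an integral combination of the four tori.

Each of the two $\gamma$-tori is homotopic to a torus on which $(x_1,x_2,x_5,x_6)$ is constant. Such a torus misses the singular set of $T^8/\Gamma$ unless the constants lie in a subset of codimension two. Hence the two $\gamma$-tori have the same integral homology class $T_\gamma$. In the same way the two $\delta$-tori have a common class $T_\delta$. So $\tau$ is dual to $kT_\gamma+k'T_\delta$ for some integers $k,k'$.

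Let $S\subset M$ be the proper transform of the torus on which $(x_3,x_4,x_7,x_8)$ takes a generic constant value. It is a Kummer surface with trivial normal bundle. Eight of its exceptional spheres lie in $N_1$ and eight in $N_2$, and it misses all the other exceptional divisors. Therefore $S\cdot T_\gamma=\pm8$ and $S\cdot T_\delta=0$, while
$$q(TM)[S]=-24,\qquad \ell^2[S]=\zeta_j^2[S]=-16,\qquad m^2[S]=\bar\zeta^2[S]=-8.$$
It follows that $\tau[S]=0$, and so $k=0$. The Kummer surface on which $(x_2,x_4,x_6,x_8)$ is constant gives $k'=0$ in the same way.

*Step 4. The isomorphism.*

Over $\mathbb Q$, each of $\ell$ and $m$ is a sum of classes with disjoint supports, each pulled back from a four-dimensional factor $Y$. So $\ell^4=m^4=0$, and
$$p_1(V_\ell)^2=8\ell^2m^2,\qquad p_2(V_\ell)=4\ell^2m^2,\qquad e(V_\ell)=\ell^2m^2.$$
By Step 3, $p_1(V_\ell)=p_1(TM)$. Then (6.1) gives $\ell^2m^2=144$. Hence $V_\ell$ and $TM$ have the same $q$, $p_2$ and $e$.

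In degrees at most seven, the only non-zero homotopy group of $B\mathrm{Spin}(8)$ is $\pi_4=\mathbb Z$, and it is detected by $q$. So the two bundles are isomorphic off a point. They then differ by an element of $\pi_8(B\mathrm{Spin}(8))=\mathbb Z^2$, on which $(e,p_2)$ is injective. This element is therefore zero. **Q.E.D.**

## 7. Proof of Theorem 1.2

Joyce's structures $\Phi^t$ of holonomy Spin(7) depend on a small parameter $t$, the scale of the Eguchi–Hanson metrics. We need one property, which follows from the construction and its $C^0$ estimate ([J1], [J2, §13.6]). Fix a compact set $Y_0\subset Y$. On $Y_0\times T^4\subset N_j$, compare $\Phi^t$ with the product structure formed from the flat torus and the Eguchi–Hanson metric of scale $t$. Their difference, measured in the product metric, tends uniformly to zero as $t\to0$.

For $c\in H^2(M,\mathbb Z)$ let $F_c$ be the real curvature form of the $\Phi^t$-instanton on $L_c$. It is the harmonic representative of $2\pi c$, so it is linear in $c$.

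**Lemma 7.1.** *For small $t$, the functions $|F_{\zeta_1}|$ and $|F_{\zeta_2}|$ are different.*

**Proof.** The space $Y$ carries a closed anti-self-dual 2-form which generates $H^2(Y,\mathbb R)$. Near infinity it is the differential of a 1-form of size $O(r^{-3})$. Cutting off this primitive far out gives a closed compactly supported form whose self-dual part is as small as we wish in $L^2$, relative to its norm.

For the product structure, anti-self-dual forms on $Y$ lie in $\Lambda^2_{21}$. So for small $t$ there is a closed form $\rho_j$, supported in $N_j$ and representing $2\pi\zeta_j$, with
$$\|\pi_7\rho_j\|_{L^2}\le\tfrac1{10}\|\rho_j\|_{L^2}$$
with respect to $\Phi^t$.

Write $F_{\zeta_j}=\rho_j+d\sigma_j$. Then $\pi_7d\sigma_j=-\pi_7\rho_j$, and (2.2) gives $\|d\sigma_j\|_{L^2}\le\frac15\|\rho_j\|_{L^2}$. Hence more than half of $\int|F_{\zeta_j}|^2$ comes from $N_j$. Since $N_1$ and $N_2$ are disjoint, the lemma follows. **Q.E.D.**

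Fix such a $t$ and put $\Phi_0=\Phi^t$. Let $\ell_0=\xi_1+\xi_2+\xi_3+\zeta'_1$. For $j=1,2$ we have
$$|F_{\ell_0+\zeta_j}|^2+|F_{\ell_0-\zeta_j}|^2=2|F_{\ell_0}|^2+2|F_{\zeta_j}|^2.$$
By Lemma 7.1, two of the four classes $\ell_0\pm\zeta_j$, say $\ell$ and $\ell'$, satisfy $|F_\ell|\not\equiv|F_{\ell'}|$. By Theorem 6.1, both $V_\ell$ and $V_{\ell'}$ are isomorphic to $TM$, and $\ell^2=\ell'^2$.

Apply Theorem 1.1 to the $U(1)^3$-bundle with Chern classes $(\ell,\ell',m)$ and the bilinear form $\frac12\operatorname{diag}(1,-1,0)$. Its instanton is unobstructed by Lemma 2.2. The form
$$\langle F_0\wedge F_0\rangle=\tfrac12\big(F_\ell\wedge F_\ell-F_{\ell'}\wedge F_{\ell'}\big)$$
is exact. By (2.1), its product with $\Phi_0$ is $\frac12(|F_{\ell'}|^2-|F_\ell|^2)\,\mathrm{vol}$, which is not identically zero.

For small $\alpha'>0$ we therefore obtain a solution with $dH\neq0$, non-constant dilaton and $\operatorname{Hol}(\nabla)=\mathrm{Spin}(7)$. Rescaling gives a solution with these properties for every $\alpha'>0$.

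The three abelian instantons of the solution induce metric instantons on $V_\ell$ and $V_{\ell'}$. Transfer the first to $TM$ by a bundle isometry, and call its curvature $R$. Take the second as the gauge field, with curvature $F$. Normalize $\operatorname{tr}$ so that $\operatorname{tr}R\wedge R=\sum_{i<k}R_{ik}\wedge R_{ik}$. Each line bundle occurs twice, and the contributions of $L_m$ cancel. So the anomaly equation in (1.2) is exactly (1.3). Since $R$ and $F$ are both instantons, the equations of motion follow from [I2]. **Q.E.D.**
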